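\documentclass[draftcls,11pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mmse}{\mathrm{mmse}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title{The Noise-Sensitivity Phase Diagram of Super-Resolution in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum mean-square error (MMSE) of an i.i.d.\ sparse signal on $\bbZ^d$, with unknown support of density $p$, observed through a fixed band-limited filter in white Gaussian noise. There is an error floor if $p$ exceeds the volume of the passband, and the MMSE decays polynomially in the signal-to-noise ratio (SNR) if $p$ is below that volume. For every connected passband, in every dimension, we find the exact exponent: the MMSE is $\mathrm{SNR}^{-\min(1,\kappa)+o(1)}$, where $\kappa$ solves a single-letter equation involving only $p$ and the lattice width of the passband. This gives the noise-sensitivity threshold in closed form. For small $p$, stable super-resolution requires a width of about $2\sqrt p$, whereas a random matrix requires only $p$ measurements per sample. Knowing the support does not improve the exponent, and filter mismatch of the order of the noise does not degrade it.
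\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{hreshold} effects in signal estimation have long been compared to phase transitions in statistical physics, and the comparison has produced exact formulas for the MMSE in several models \cite{MGS,Merhav}. Huleihel and Merhav \cite{HM} pursued this program for a Gaussian channel with a deterministic Toeplitz matrix, that is, a linear time-invariant filter, whose input is drawn from a random code. They concluded by proposing that signals of partial support be analyzed in a model of this kind.

For sparse signals and \emph{random} matrices, much is known by now, see, for example, \cite{HM2,RP,TCVS}. A central quantity is the noise sensitivity, the ratio of the mean-square error (MSE) to the noise variance \cite{DMM}. Wu and Verd\'u \cite{WV} showed that with Gaussian matrices and optimal estimation, it changes from unbounded to bounded when the number of measurements per sample crosses the support density $p$.

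A lens or a band-limited channel is not a random matrix. Recovering a sparse signal from its output is the problem of \emph{super-resolution}, whose theory is mainly a worst-case one. It assumes that the spikes are separated \cite{CF}, or that they form clusters of bounded size, in which case the noise amplification is exponential in that size \cite{Donoho,DN,LL,BDGY}. In several dimensions the geometry of a cluster also matters, and collinear clusters are the worst \cite{KN,DB1,DB2}. The MMSE of locating closely spaced sources is studied in \cite{WLJC}. An i.i.d.\ support, however, contains clusters of every size and shape, and its MMSE depends on the precise balance between their rarity and their ill-conditioning. Random patterns have been examined through random Vandermonde matrices \cite{NCV,RD,TW}, and the large amplification of low-pass interpolation on such patterns was documented numerically in \cite{HZ}. We know of no earlier work that identifies the noise-sensitivity threshold or the MMSE exponent for this model.

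In this paper, we determine both. The simplest case is a one-dimensional low-pass filter which retains a fraction $\delta$ of the spectrum, with noise variance $1/\beta$. It will be shown that, as $\beta\to\infty$,
\begin{align}
\mmse(\beta)=\begin{cases}
\Theta(1), & \delta<p\\
\beta^{-\kappa+o(1)}\ \text{ with an explicit }\kappa\in(0,1), & p<\delta<w_c(p)\\
\Theta(1/\beta), & \delta>w_c(p)
\end{cases}
\label{intro}
\end{align}
where
\begin{align}
w_c(p)\triangleq\frac{\frac4\pi\sqrt{p(1-p)}\,\arccos\sqrt p-p}{1-2p},\qquad w_c\left(\tfrac12\right)\triangleq\frac12+\frac1\pi .
\label{wc}
\end{align}
In higher dimensions, the two thresholds are governed by two different features of the passband. The first depends on its volume. The second depends on its lattice width, because the support patterns that dominate the error turn out to be dense segments of lattice lines.

The paper proceeds as follows. Section \ref{sec:model} fixes the notation and the model. The main results appear in Section \ref{sec:main}, and they are illustrated in Section \ref{sec:ex}. Section \ref{sec:tools} describes the plan of the proof and the tools it needs. The proofs are given in Section \ref{sec:proofs}, and Section \ref{sec:conc} lists what remains open.

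\section{Notation Conventions and Problem Formulation}\label{sec:model}

\subsection{Notation Conventions}
Frequencies lie in $\bbT^d=(\bbR/\bbZ)^d$, which has total volume one. We write $|K|$ for the volume of $K\subset\bbT^d$, $|T|$ for the cardinality of a finite set, and $|x|=\max_j|x_j|$ for $x\in\bbZ^d$. Let $W_L=\{x\in\bbZ^d:|x|\le L\}$, $\Box_\eta=[-\eta,\eta]^d$, $K^\eta=K+\Box_\eta$, and $\sinc t=\sin(\pi t)/(\pi t)$. For a finitely supported complex sequence $c$ and a compact $K$, define
\begin{align*}
\hat c(\omega)\triangleq\sum_xc(x)e^{-2\pi i\omega\cdot x},\qquad \|c\|_K\triangleq\max_{\omega\in K}|\hat c(\omega)|.
\end{align*}
A \emph{multiplier} is a sequence $g(y)=\int e^{-2\pi i\xi\cdot y}\,d\mu(\xi)$, where $\mu$ is a complex measure on $\bbT^d$. Its spectrum, $\spec g$, is the support of $\mu$, and its norm $\|g\|_*$ is the total variation of $\mu$. Both are invariant under translation. Under pointwise products, spectra add and norms are submultiplicative. Also, $|g(y)|\le\|g\|_*$ and
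\begin{align}
\|gc\|_K\le\|g\|_*\,\|c\|_{K+\spec g},\qquad \Big|\sum_yg(y)c(y)\Big|\le\|g\|_*\,\|c\|_{\spec g}.
\label{mult}
\end{align}
The letter $C$ denotes constants that may change from line to line. They may depend on the model and on fixed auxiliary parameters, but not on the SNR or on the size of a window.

\subsection{Model and Problem Formulation}
Let $\{X_x\}_{x\in\bbZ^d}$ be i.i.d., equal to zero with probability $1-p$, and drawn from a density $f$ with probability $p\in(0,1)$. We assume that $f$ has bounded variation and finite moments of all orders. Gaussian, Laplace, uniform and exponential amplitudes are thus included. The support $S=\{x:X_x\ne0\}$ is not known to the receiver, which observes
\begin{align*}
Y=h*(X-\Ex X_0)+N .
\end{align*}
Here $N$ is white Gaussian noise of variance $\sigma^2=1/\beta$, independent of $X$, and $h$ is a real impulse response with a bounded frequency response $H$. The known mean is removed only to make the convolution converge. The \emph{passband} is a nonempty open set $E=-E\subset\bbT^d$ such that $H=0$ almost everywhere outside $E$, and $|H|$ is bounded away from zero on each compact subset of $E$. This covers ideal filters, as well as every nonzero continuous $H$. Our object is
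\begin{align*}
\mmse(\beta)\triangleq\Ex\big(X_0-\Ex\{X_0\mid Y\}\big)^2 .
\end{align*}

\begin{definition}[Lattice Width]
For $v\in\bbZ^d\setminus\{0\}$, let $v\cdot E=\{v\cdot\omega:\omega\in E\}\subset\bbT$. The lattice width of $E$ is $w(E)\triangleq\min_{v\ne0}|v\cdot E|$.
\end{definition}

The minimum exists because $v\cdot E=\bbT$ for all large $v$. Since $\omega\mapsto v\cdot\omega$ preserves measure, $w(E)\ge|E|$, with equality for $d=1$.

\section{Main Results and Discussion}\label{sec:main}

The first result holds for an arbitrary passband.

\begin{theorem}[Recovery Threshold]\label{th:1}
If $p>|E|$, then $\inf_\beta\mmse(\beta)>0$. If $p<|E|$, then there is $a>0$ such that $\mmse(\beta)\le\beta^{-a}$ for all large $\beta$.
\end{theorem}

To state the exact exponent, define
\begin{align}
\Psi_p(\theta)\triangleq\frac2\pi\int_0^\infty\frac{pe^{\theta t}}{1-p+pe^{\theta t}}\,\frac{dt}{\cosh t}.
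\label{Psi}
\end{align}
As $\theta$ goes from $0$ to $\infty$, this function increases strictly from $p$ to $1$. For $p<|E|$, let $\kappa>0$ be the solution of
\begin{align}
\Psi_p(2\kappa)=w(E),
\label{kappa}
\end{align}
with $\kappa=\infty$ if $w(E)=1$. The following is our main theorem.

\begin{theorem}[MMSE Exponent]\label{th:2}
Let $d\ge1$, let $E$ be connected, and let $p<|E|$. Then
\begin{align*}
\lim_{\beta\to\infty}\frac{-\ln\mmse(\beta)}{\ln\beta}=\min(1,\kappa).
\end{align*}
If $\kappa>1$, then moreover $\mmse(\beta)=\Theta(1/\beta)$. Both statements remain true if $S$ is revealed to the receiver.
\end{theorem}

Substituting $u=e^t$ in \eqref{Psi}, with $b^2=(1-p)/p$, gives
\begin{align*}
\Psi_p(2)=\frac4\pi\int_1^\infty\frac{u^2\,du}{(b^2+u^2)(1+u^2)}=\frac{\frac4\pi b\arctan b-1}{b^2-1}=w_c(p),
\end{align*}
where the case $b=1$ follows by continuity. Thus $\kappa>1$ exactly when $w(E)>w_c(p)$.

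\begin{corollary}[Noise Sensitivity]
Under the assumptions of Theorem \ref{th:2}, $\sup_\beta\beta\,\mmse(\beta)$ is finite if $w(E)>w_c(p)$, and infinite if $w(E)<w_c(p)$.
\end{corollary}

The exponent is also achievable when the receiver knows the channel only approximately.

\begin{theorem}[Mismatch]\label{th:3}
Under the assumptions of Theorem \ref{th:2}, for every $\epsilon>0$ and all small $\sigma$, there is an estimator with the following property. If the true filter is real and has a bounded response $H_1$ with $\|H_1-H\|_{L^2}\le\sigma$, and the true noise variance is at most $\sigma^2$, then its MSE is at most $\sigma^{2\min(1,\kappa)-\epsilon}$.
\end{theorem}

In physical terms, the range $0<\kappa<1$ is analogous to a Griffiths phase \cite{Griffiths}, in which rare regions dominate the average. Most of the signal is recovered accurately. However, segments of length $O(\ln\beta)$ on which the support is too dense to be resolved occur at a rate of $\beta^{-\kappa+o(1)}$ per site, and each contributes a squared error of $\beta^{-o(1)}$. Neither the amplitude density nor the values of $H$ inside the passband affect $\kappa$.

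\begin{remark}
The same conclusions hold for finite Toeplitz sections, as used in \cite{HM}, if $\mmse(\beta)$ is replaced by the upper or lower limit of the per-site MMSE as the block grows. Indeed, our converse arguments use only upper bounds on $\|h*c\|_2$ for finitely supported $c$, and these survive truncation. Conversely, for fixed $\beta$, $\Ex\{X_0\mid Y\}$ is an $L^2$ limit of bounded Lipschitz functions of finitely many outputs, and far from the boundary, the outputs of the finite model approach those of the stationary model in $L^2$.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[Low-pass filter]
For $d=1$ and $E=(-\delta/2,\delta/2)$, we obtain \eqref{intro}. Some values of the threshold are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$p$&0.01&0.05&0.1&0.25&0.5\\\hline
$w_c(p)$&0.180&0.359&0.471&0.655&0.818
\end{tabular}
\end{center}
As $p\to0$, $w_c(p)\sim2\sqrt p$. Hence the MMSE tends to zero for super-resolution factors $1/\delta$ up to $1/p$, but it is proportional to the noise variance only up to about $1/(2\sqrt p)$.
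\end{example}

\begin{example}[Circular and spherical passbands]
Let $E$ be a Euclidean ball of diameter $\delta<1$, so that $w(E)=\delta$, and let $p=0.01$. For $d=2$, the volume is $\pi\delta^2/4$, and the three phases are separated at $\delta\approx0.113$ and $\delta\approx0.180$. For $d=3$, the volume is $\pi\delta^3/6$, and the floor ends at $\delta\approx0.267>w_c(p)$. The intermediate phase is then absent, and the exponent jumps from $0$ to $1$.
\end{example}

\begin{example}[Orientation]
Let $d=2$ and $p=0.01$, and take an ideal filter whose passband is a square of side $0.15$. Its area exceeds $p$. If the square is aligned with the axes, then $w(E)=0.15$ and the noise sensitivity is infinite. After a rotation by $45^\circ$, $w(E)=0.15\sqrt2\approx0.212$ and it is finite. The two filters have the same distribution of $|H|$. Consequently, no formula that depends only on the limiting singular value distribution, as formulas for free random matrices do \cite{TCVS}, can give the MMSE of a fixed filter.
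\end{example}

\section{Proof Outline and Tools}\label{sec:tools}

\subsection{Proof Outline}
The analysis is organized around the following quantity.

\begin{definition}[Amplification]
Let $K$ be compact and of positive volume. A \emph{certificate} for a site $x$ and a set $T\subset\bbZ^d$ is a multiplier $F$ with spectrum in $K$ such that $F(x)=1$ and $F=0$ on $T\setminus\{x\}$. The least norm of a certificate is denoted by $M_K(x,T)$, and is infinite if there is none. We abbreviate $M_K\triangleq M_K(0,S)$.
\end{definition}

By the Hahn--Banach and Riesz theorems, the least norm is attained when finite, and
\begin{align}
M_K(x,T)=\sup\big\{|c(x)|/\|c\|_K:\ c\ne0\text{ finitely supported in }T\cup\{x\}\big\}.
\label{dual}
\end{align}
In particular, $M_K(x,T\cap W_L)$ increases to $M_K(x,T)$.

The achievability proof has four parts. First, a dimension count shows that $M_K$ is finite with positive probability below Landau's density \cite{Landau}, and a small decrease of $p$ upgrades this to a power-law tail. Second, we compute the exact tail in one dimension by logarithmic potential theory. Third, we show that in any dimension, a large amplification essentially comes from a single lattice line. Fourth, we construct an estimator which does not know $S$, and whose error is nevertheless about $\sigma M_K$. The converse reveals $S$ to the receiver and uses a two-point bound.

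Several ideas are borrowed. Lemma \ref{lem:spr} uses Marton's coupling \cite{Marton}, and plays the role of the sharp-threshold inequalities of coding theory \cite{TZ}. Lemma \ref{lem:lines} uses integer determinants and reduction modulo primes, in the spirit of \cite{BP,HV}. The one-dimensional argument uses a form of Jensen's formula from Beurling--Malliavin theory \cite{Koosis}, and the Brownian method for conjugate functions \cite{Davis}. Logarithmic potentials are applied to deterministic Fourier submatrices in \cite{SU}. The estimator is a localized form of $\ell_0$ minimization, cf.\ \cite{WV,DN}.

\subsection{Auxiliary Results}
The next four lemmas are proved in Appendices \ref{app:mult}--\ref{app:lines}. Throughout, $\eta>0$ is fixed.

\begin{lemma}\label{lem:kill}
For a finite $Z\subset\bbZ^d$ and any site $x$, there is a multiplier with spectrum in $\Box_\eta$ and norm at most $C^{|Z|}$, which equals $1$ at $x$ and vanishes on $Z\setminus\{x\}$. Consequently, for every finitely supported $c$ and every $\omega_0$,
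\begin{align}
\|c\|_\infty\le C^{|Z|}\Big(\|c\|_{\omega_0+\Box_\eta}+\sum_{y\notin Z}|c(y)|\Big).
\label{spread}
\end{align}
\end{lemma}

For a polynomial $P=\sum_\alpha P_\alpha y^\alpha$, let $[P]=\sum_\alpha|P_\alpha|L^{\alpha_1+\dots+\alpha_d}$. This norm is submultiplicative.

\begin{lemma}\label{lem:poly}
For an integer $D\le4\eta L$, let $\phi_D(y)=\prod_j\sinc^D(y_j/(2L))$. Then $\phi_D\ge2^{-dD}$ on $W_L$. If $\deg P\le D$, then $P\phi_D$ is a multiplier with spectrum in $\Box_\eta$ and norm at most $[P]$.
\end{lemma}

\begin{lemma}\label{lem:spr}
Let $\Pr_p$ be the law of a Bernoulli($p$) subset $T$ of a finite set, and let $\mathcal G$ be a nonempty family of subsets. For $p<p'<1$ and $k\ge0$,
\begin{align*}
\Pr\nolimits_p\{|T\setminus G|>k\text{ for all }G\in\mathcal G\}\le e^{-4(p'-p)k}/\Pr\nolimits_{p'}(\mathcal G).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:lines}
Let $B\subset W_L$ have at most $CL$ points, of which at most $2L^{2/3}$ lie on any one line. Then every $c$ supported in $B$ satisfies $\|c\|_\infty\le e^{o(L)}\|c\|_{\Box_\eta}$, uniformly in $B$ and $c$.
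\end{lemma}

Finally, we need a taper. Given a large $\ell$, let
\begin{align}
m=\lceil2\ell\rceil,\qquad L=\lceil m/\eta\rceil,\qquad\psi(y)=\prod_j\sinc^m(\eta y_j/m).
\label{taper}
\end{align}
The multiplier $\psi$ has norm $1$ and spectrum in $\Box_\eta$. For $|y|>L$ we have $|\psi(y)|\le\pi^{-m}(L/|y|)^m$. Hence, for each fixed $a\ge0$ and all large $\ell$,
\begin{align}
\sum_{|y|>L}(1+|y|)^a|\psi(y)|\le e^{-2\ell}.
\label{tail}
\end{align}

\section{Proofs of Theorems \ref{th:1}--\ref{th:3}}\label{sec:proofs}

\subsection{Amplification for an Arbitrary Passband}

\begin{prop}\label{p:gen}
If $K$ is compact, $|K|>p$ and $\eta>0$, then $\Pr\{M_{K^\eta}>t\}\le Ct^{-a}$ for some $a>0$ and all $t>0$.
\end{prop}

\begin{IEEEproof}
Fix $p'\in(p,|K|)$ and let $\gamma=|K|-p'$. On $\ell^2(\bbZ^d)$, let $D$ be multiplication by the indicator of a Bernoulli($p'$) set $S'$. Let $\Pi$ be the orthogonal projection onto the sequences $\int_K\varphi(\xi)e^{-2\pi i\xi\cdot y}d\xi$, $\varphi\in L^2(K)$. Each such sequence $F$ has $\|F\|_*\le\|F\|_2$.

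Put $\tau(U)=\Ex U_{00}$. If $U$ and $V$ are polynomials in $D$ and $\Pi$, stationarity gives
\begin{align*}
\tau(UV)=\sum_y\Ex\,U_{0,y}V_{y,0}=\sum_y\Ex\,U_{-y,0}V_{0,-y}=\tau(VU).
\end{align*}
Hence, with $q_n(t)=1-(1-t)^n$,
\begin{align*}
\tau(q_n(\Pi D\Pi))=\tau(q_n(D\Pi D))\le\tau(D)=p'.
\end{align*}
As $n\to\infty$, $\Pi-q_n(\Pi D\Pi)$ converges strongly to the projection $R$ onto those sequences in the range of $\Pi$ which vanish on $S'$. Since $\tau(\Pi)=|K|$, we get $\Ex R_{00}\ge\gamma$, and so $R_{00}\ge\gamma/2$ with probability at least $\gamma/2$. On this event, $R\delta_0/R_{00}$ is a certificate for $(0,S')$ of norm at most $M_0=\sqrt{2/\gamma}$.

Apply Lemma \ref{lem:spr} to $\mathcal G=\{G\subset W_L:M_K(0,G)\le M_0\}$. Except with probability $(2/\gamma)e^{-4(p'-p)k}$, the set $S\cap W_L$ is covered by some $G\in\mathcal G$ and $k$ further points. Multiplying the certificate of $G$ by the multiplier of Lemma \ref{lem:kill} then gives $M_{K^\eta}(0,S\cap W_L)\le M_0C^k$. These bounds do not depend on $L$, so we may let $L\to\infty$.
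\end{IEEEproof}

\subsection{The Exact Tail in One Dimension}

\begin{prop}\label{p:one}
Let $d=1$ and $\theta>0$, and let $A\subset\bbT$ be a closed arc of length $w=\Psi_p(\theta)$.

a) As $L\to\infty$, $\Pr\{M_A(0,S\cap W_L)\ge e^u\}\le e^{-\theta u+o(L)}$, uniformly in $u$.

b) As $u\to\infty$, the same probability is at least $e^{-\theta u-o(u)}$ for a suitable $L=O(u)$.
\end{prop}

Let $\Phi(t)=\ln(1-p+pe^{\theta t})-\theta wt$. The following lemma, proved in Appendix \ref{app:strip}, is the source of \eqref{kappa}.

\begin{lemma}\label{lem:strip}
Let $\Omega$ be analytic near the closed unit disc. Suppose that on this disc $\re\Omega\ge0$ and $\im\Omega$ stays in an interval of length $\pi$. If $x=\re\Omega(0)\le1$, then the mean of $\Phi(\re\Omega)$ over the unit circle is at most $Cx^3$.
\end{lemma}

\begin{IEEEproof}[Proof of Proposition \ref{p:one}]
By modulation, the position of $A$ is immaterial. Let $T=(S\cap W_L)\setminus\{0\}$. Steps 1--3 prove part a).

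\emph{Step 1 (A variational bound):} Put $n=L^2$, $r=1-1/n$, $t_s=2\pi s/n$ and $n_0=\lfloor wn\rfloor-|T|$, which is positive for large $L$. For angles $\zeta_1,\dots,\zeta_{n_0}$, let
\begin{align*}
R(t)=\prod_{s\in T}\big(1-e^{i(t-t_s)}\big)\prod_{j=1}^{n_0}\big(1-re^{i(t-\zeta_j)}\big).
\end{align*}
This is a polynomial of degree $\lfloor wn\rfloor$ in $e^{it}$. Up to modulation, $R(2\pi y/n)/R(0)$ is therefore a certificate, of norm at most $n\max_t|R(t)/R(0)|$. Define
\begin{align*}
\Lambda(t,\zeta)=\ln|1-re^{i(\zeta-t)}|-\ln|1-re^{i\zeta}|.
\end{align*}
As a function of $\zeta$, it has mean zero and total variation at most $4\ln(2n)$. From $|1-re^{it}|^2=r|1-e^{it}|^2+n^{-2}$ and $|1-e^{it_s}|\ge4|s|/n$, we obtain
\begin{align*}
\ln|1-e^{i(t-t_s)}|-\ln|1-e^{it_s}|\le\Lambda(t,t_s)+s^{-2}.
\end{align*}
Given a probability measure $\nu$ on $[0,2\pi]$, let $\zeta_j$ be its $j/n_0$-quantile. Then $\sum_j\Lambda(t,\zeta_j)$ differs from $n_0\int\Lambda(t,\zeta)d\nu(\zeta)$ by at most the total variation of $\Lambda(t,\cdot)$. Thus
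\begin{align*}
\ln M_A(0,T)\le\min_\nu\max_t\Big[\sum_{s\in T}\Lambda(t,t_s)+n_0\int\Lambda(t,\zeta)\,d\nu(\zeta)\Big]+C\ln L.
\end{align*}
For a probability measure $\alpha$, put $g_\alpha(\zeta)=\int\Lambda(t,\zeta)d\alpha(t)$. By the minimax theorem for continuous payoffs on compact sets, the above min-max equals $\max_\alpha[\sum_{s\in T}g_\alpha(t_s)+n_0\min g_\alpha]$. The function $G_\alpha=g_\alpha-\min g_\alpha$ is nonnegative, its mean is $\bar G_\alpha=-\min g_\alpha$, and both its maximum and its variation are at most $4\ln(2n)$. Hence
\begin{align}
\ln M_A(0,T)\le\max_\alpha\Xi_\alpha(T)+C\ln L,\qquad\Xi_\alpha(T)\triangleq\sum_{s\in T}G_\alpha(t_s)-wn\bar G_\alpha .
\label{var}
\end{align}

\emph{Step 2 (A fixed $\alpha$):} Suppose that $\Xi_\alpha$ is nonnegative on some subset of $W_L$. Then $\bar G_\alpha\le C(\ln L)/L$. On the unit circle, $G_\alpha$ is the real part of
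\begin{align*}
\Omega(z)=\bar G_\alpha+\int\ln\frac{1-rze^{-it}}{1-rz}\,d\alpha(t),
\end{align*}
so $\re\Omega\ge0$ on the disc. For $e^{it}\ne1$, the map $z\mapsto(1-ze^{-it})/(1-z)$ sends the disc onto a half-plane whose boundary contains $0$. Its argument thus ranges over an interval of length $\pi$. By averaging over $t$, $\im\Omega$ also stays in such an interval. Extending the sum below to a full period, whose terms are all nonnegative, and comparing it with an integral, we get from Lemma \ref{lem:strip}
\begin{align}
\ln\Ex e^{\theta\Xi_\alpha(T)}&=\sum_{0<|s|\le L}\ln\big(1-p+pe^{\theta G_\alpha(t_s)}\big)-\theta wn\bar G_\alpha\nonumber\\
&\le\frac n{2\pi}\int_0^{2\pi}\Phi(G_\alpha(\zeta))\,d\zeta+C\ln L\le Cn\bar G_\alpha^3+C\ln L\le C\ln L .
\label{mgf}
\end{align}

\emph{Step 3 (Types):} Partition $W_L$ into $O(\sqrt L)$ intervals of length at most $\sqrt L$, and call the vector of counts of $T$ in these intervals its type. There are $e^{o(L)}$ types. By the variation bound, $\Xi_\alpha$ changes by at most $C\sqrt L\ln L$ within a type class. We may assume $u\ge\sqrt L$, since otherwise the claim is trivial. If a class contains a set with $M_A\ge e^u$, then by \eqref{var}, a single $\alpha$ satisfies the assumption of Step 2 and has $\Xi_\alpha\ge u-o(L)$ on the entire class. By \eqref{mgf} and Markov's inequality, this class has probability at most $e^{-\theta u+o(L)}$. Summing over types proves a).

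\emph{Step 4 (Part b):} Center $A$ at zero. A certificate of norm $M$ extends to an entire function with $|F(z)|\le Me^{\pi w|\im z|}$. The function $\zeta\mapsto F(2L\zeta/(1+\zeta^2))$ is analytic in the unit disc and equals $1$ at the origin. For each $s\in T$ with $|s|<L$, it has a zero at $\pm e^{-\arccosh(L/|s|)}$, with the sign of $s$. Since
\begin{align*}
\im\frac{2\zeta}{1+\zeta^2}=\frac12\re\frac{1-i\zeta}{1+i\zeta}-\frac12\re\frac{1+i\zeta}{1-i\zeta},
\end{align*}
and both real parts are positive with mean one, the absolute value of the left side has mean at most $1$ on each circle $|\zeta|=\rho<1$. Jensen's formula, with $\rho\uparrow1$, gives
\begin{align*}
\ln M_A(0,T)\ge Z_L\triangleq\sum_{s\in T}\arccosh(L/|s|)-\pi wL .
\end{align*}
For every real $t$, a Riemann sum, the substitution $|x|=1/\cosh\tau$ and integration by parts yield
\begin{align*}
\lim_{L\to\infty}\frac1L\ln\Ex e^{tZ_L}=\int_{-1}^1\ln\big(1-p+pe^{t\arccosh(1/|x|)}\big)dx-\pi wt=\pi t\,[\Psi_p(t)-w].
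\end{align*}
The limit is smooth and strictly convex. It vanishes at $t=\theta$, where its derivative is $b=\pi\theta\Psi_p'(\theta)>0$. Its Legendre transform at $b$ is thus $\theta b$, and the G\"artner--Ellis theorem \cite[Th.~2.3.6]{DZ} gives $\Pr\{Z_L\ge bL\}=e^{-\theta bL+o(L)}$. Take $L=\lceil u/b\rceil$.
\end{IEEEproof}

\subsection{Reduction to Lattice Lines}

\begin{prop}\label{p:all}
Under the assumptions of Theorem \ref{th:2}, for every $\theta\in(0,2\kappa)$ there is a compact $K\subset E$ such that $\Pr\{M_K>t\}\le Ct^{-\theta}$ for all $t>0$.
\end{prop}

\begin{IEEEproof}
Fix $\theta'\in(\theta,2\kappa)$ and let $w'=\Psi_p(\theta')<w(E)$. Choose a compact $K_0\subset E$ with $|K_0|>p$, such that $v\cdot K_0$ contains an arc of length $w'$ for every $v\ne0$. This is possible for the following reason. A single cube in $E$ handles all but finitely many $v$. For each remaining $v$, the connected open set $v\cdot E$ contains a closed arc of length $w'$, and this arc is covered by the images of finitely many open cubes with closures in $E$. Let $K_i=K_0^{i\eta}$, with $\eta$ so small that $K\triangleq K_4\subset E$.

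Let $L$ and $\psi$ be as in \eqref{taper}. Let $\mathcal B_\ell$ be the event that some $c$ supported in $S\cap W_L$ has $\|c\|_\infty=1$ and $\|c\|_{K_3}\le2e^{-\ell}$. Steps 1--4 show that
\begin{align}
\Pr(\mathcal B_\ell)\le e^{-\theta'\ell+o(\ell)}.
\label{window}
\end{align}
All the $o(\ell)$ terms below are deterministic. For $d=1$, Steps 1--3 are not needed: take $c_2=c$, $v=1$, and a maximum point $x$ of $|c|$ in Step 4.

\emph{Step 1 (Few exceptional points):} Fix $p'\in(p,|K_0|)$. Call $G\subset W_L$ good if $M_{K_1}(x,G)\le L^{C_0}$ for all $x\in W_L$. By Proposition \ref{p:gen} and a union bound, a Bernoulli($p'$) set is good with probability at least $1/2$, if $C_0$ is large. By Lemma \ref{lem:spr}, except with probability $e^{-\theta'\ell}$,
\begin{align*}
S\cap W_L\subset G\cup B,\qquad G\text{ good},\quad B\subset W_L,\quad|B|\le CL .
\end{align*}
Assume this, and let $c$ be as in $\mathcal B_\ell$. As long as some line contains more than $L^{2/3}$ of the remaining points of $B$, select that line and delete these points. This selects $r=O(L^{1/3})$ lines, and leaves a set $B'$ with at most $L^{2/3}$ points on every line.

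A selected line has the form $a+\bbR v$, with $a\in W_L$, $v$ primitive and $|v|\le2L$. If a site $x$ is not on it, then one of the integer forms $v_j(y_i-a_i)-v_i(y_j-a_j)$ is nonzero at $x$, while all of them vanish on the line. Hence, for any collection of selected lines avoiding $x$, there is a polynomial $P$ which vanishes on them and satisfies
\begin{align}
\deg P\le r,\qquad|P(x)|\ge1,\qquad[P]\le(8L^2)^r=e^{o(\ell)}.
\label{forms}
\end{align}

\emph{Step 2 ($c$ is negligible off the lines):} Let $x\in W_L$ lie on no selected line. Take $P$ as in \eqref{forms} for all the lines, and let $F$ be a certificate for $(x,G)$ with spectrum in $K_1$ and norm at most $L^{C_0}$. Then $FP\phi_rc$ is supported in $B'\cup\{x\}$. By \eqref{mult} and Lemma \ref{lem:poly},
\begin{align*}
\|FP\phi_rc\|_{\Box_\eta}\le L^{C_0}[P]\,\|c\|_{K_3}\le e^{-\ell+o(\ell)} .
\end{align*}
Lemma \ref{lem:lines} now gives $|c(x)|\le e^{-\ell+o(\ell)}$.

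\emph{Step 3 (Isolating one line):} Let $c_1$ be the restriction of $c$ to the selected lines. By Step 2, $\|c_1\|_\infty=1$ and $\|c_1\|_{K_3}\le e^{-\ell+o(\ell)}$. Apply \eqref{spread} to $c_1$, with $\omega_0\in K_0$ and with $Z$ the set of sites lying on two or more selected lines. Since $|Z|\le r^2=o(\ell)$, there is a site $x$ on exactly one selected line with $|c_1(x)|\ge e^{-o(\ell)}$. Take $P$ as in \eqref{forms} for the other lines, and put $c_2=P\phi_rc_1$.

\emph{Step 4 (The one-dimensional bound):} The sequence $c_2$ is supported in $S\cap W_L\cap(x+\bbZ v)$, and it satisfies $|c_2(x)|\ge e^{-o(\ell)}$ and $\|c_2\|_{K_0}\le e^{-\ell+o(\ell)}$. Writing $b(s)=c_2(x+sv)$, we have $|\hat c_2(\omega)|=|\hat b(v\cdot\omega)|$. By \eqref{dual}, for an arc $A\subset v\cdot K_0$ of length $w'$,
\begin{align*}
M_A\big(0,\{s:|s|\le2L,\ x+sv\in S\}\big)\ge e^{\ell-o(\ell)}.
\end{align*}
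For fixed $(x,v)$, this has probability at most $e^{-\theta'\ell+o(\ell)}$, by Proposition \ref{p:one}a. There are $O(L^{2d})$ such pairs, which proves \eqref{window}.

\emph{Step 5 (Removing the window):} Fix $a>d/\theta$. Let $\mu_x$ be the infimum of $\|c\|_K$ over all $c$ finitely supported in $S$ with $c(x)=1$ and $|c(y)|\le(1+|y-x|)^a$ for all $y$. If $\mu_0<e^{-\ell}$, take a corresponding $c$ and restrict $\psi c$ to $W_L$. The result equals $1$ at the origin, and by \eqref{mult} and \eqref{tail}, its $K_3$-norm is at most $2e^{-\ell}$. After normalization, it shows that $\mathcal B_\ell$ occurs. Hence $\Pr\{\mu_x<s\}\le Cs^\theta$ for all $s>0$ and all $x$.

Now let $c\ne0$ be any sequence finitely supported in $S$, and let $x$ maximize $|c(x)|(1+|x|)^{-a}$. Since $1+|y|\le(1+|x|)(1+|y-x|)$, the sequence $c/c(x)$ is allowed in the definition of $\mu_x$. Thus $|c(0)|\le(1+|x|)^{-a}\|c\|_K/\mu_x$. On the event $\{0\in S\}$, which is independent of $M_K$, \eqref{dual} therefore gives $M_K\le\sup_x(1+|x|)^{-a}/\mu_x$. We conclude that
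\begin{align*}
p\Pr\{M_K>t\}\le\sum_xC\,t^{-\theta}(1+|x|)^{-a\theta}\le Ct^{-\theta}.
\end{align*}
\end{IEEEproof}

\subsection{Estimation With Unknown Support}

\begin{prop}\label{p:est}
Suppose that $\Pr\{M_K>t\}\le Ct^{-\theta}$ for some compact $K\subset E$ and $\theta>0$.

a) For every $s\ge2$, $\epsilon_0>0$ and all small $\sigma$, there is an estimator with $\Ex|\hat X_0-X_0|^s\le\sigma^{\min(s,\theta)-\epsilon_0}$, simultaneously for all the channels allowed in Theorem \ref{th:3}.

b) If $\theta>2$, then $\mmse(\beta)\le C\sigma^2$.
\end{prop}

\begin{IEEEproof}
Choose $\eta$ with $K^{2\eta}\subset E$, an integer $q\ge\max(2,1/\eta)$, and a small $\epsilon>0$. Define $\lambda\in(0,1)$ by $\lambda^3=1-q^{-d}$. Let $\ell=\ln(1/\sigma)$, take $m,L,\psi$ from \eqref{taper}, and put $Q_i=W_{iL}$. Let $\chi_x(y)=\psi(y-x)$ for $|y-x|\le L$, and $\chi_x(y)=0$ otherwise.

\emph{Step 1 (The estimator):} Let $g$ be the real filter whose response is $1/H$ on $K^{2\eta}\cup(-K^{2\eta})$, and zero elsewhere. Put $\tilde Y=\Ex X_0+g*Y$. For every summable multiplier $u$ with spectrum in $K^{2\eta}$,
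\begin{align}
\sum_yu(y)\tilde Y_y=\sum_yu(y)X_y+\sum_yu(y)\tilde N_y,
\label{equal}
\end{align}
where $\tilde N=g*N+g*(h_1-h)*(X-\Ex X_0)$, and $h_1$ is the true impulse response. By the Marcinkiewicz--Zygmund inequality, $\tilde N_y/\sigma$ and $\tilde Y_y$ have bounded moments of every order.

Call $X'\in\bbR^{Q_m}$ \emph{admissible} if $\|\chi_x(X'-\tilde Y)\|_{K^\eta}\le\sigma^{1-\epsilon}$ for all $x\in Q_{m-1}$. Among the admissible vectors, choose one that minimizes
\begin{align}
\sum_{i=1}^m\lambda^i\,|\supp X'\cap Q_i|,
\label{obj}
\end{align}
with a fixed measurable rule for ties, and take $X'=0$ if there is none. Let $\hat X_0$ be $X'_0$ clipped to $[-\sigma^{-\epsilon},\sigma^{-\epsilon}]$.

Let $\mathcal E_1$ be the event that the true $X$, restricted to $Q_m$, is admissible. By \eqref{equal},
\begin{align*}
\|\chi_x(X-\tilde Y)\|_{K^\eta}\le\sum_y|\psi(y-x)\tilde N_y|+\sum_{|y-x|>L}|\psi(y-x)(X_y-\tilde Y_y)| .
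\end{align*}
By \eqref{tail}, the right side divided by $L^d\sigma$ has bounded moments of every order. So $\mathcal E_1$ fails with probability smaller than any power of $\sigma$. Let $\mathcal E_2$ be the event that $M_K(x,S)\le\sigma^{-1+2\epsilon}$ for all $x\in Q_m$. It fails with probability at most $C|Q_m|\sigma^{(1-2\epsilon)\theta}$. On $\mathcal E_1$, the error $\Delta=X'-X$ satisfies
\begin{align}
\|\chi_x\Delta\|_{K^\eta}\le2\sigma^{1-\epsilon},\qquad x\in Q_{m-1}.
\label{Delta}
\end{align}

\emph{Step 2 (Missed and spurious sites):} Let $j_i$ and $u_i$ be the numbers of sites of $Q_i$ in $S\setminus\supp X'$ and in $\supp X'\setminus S$, respectively. We claim that for a constant $C_1$, on $\mathcal E_1\cap\mathcal E_2$ and outside an event of probability at most $\sigma^\theta$,
\begin{align}
j_i\le\lambda^2u_{i+1}+C_1,\qquad1\le i<m .
\label{expand}
\end{align}
Condition on a support $S$ satisfying $\mathcal E_2$, and fix least-norm certificates $F_x$ for $(x,S)$. Consider fixed sets $J\subset S\cap Q_i$ and $U\subset Q_{i+1}\setminus S$. Some class $a+q\bbZ^d$ contains at least $q^{-d}|U|$ sites of $U$. For $x\in J$, define $g_x(y)=\prod_k\sinc((y_k-x_k)/q)$ if $x$ is in this class. Otherwise, choose $k$ with $x_k\not\equiv a_k\pmod q$, and define
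\begin{align*}
g_x(y)=\frac{\sin(\pi(y_k-a_k)/q)}{\sin(\pi(x_k-a_k)/q)} .
\end{align*}
In both cases, $g_x$ has spectrum in $\Box_\eta$ and norm at most $q$, equals $1$ at $x$, and vanishes at the sites of the class other than $x$. The real matrix with entries $\re(F_xg_x\chi_x)(y)$, $x\in J$, $y\in U$, thus has at most $\lambda^3|U|$ nonzero columns. Its range $V\subset\bbR^J$ does not depend on the amplitudes.

Suppose that $J$ and $U$ are the actual sets of missed sites in $Q_i$ and spurious sites in $Q_{i+1}$. Since $F_x$ vanishes on $S\setminus\{x\}$, \eqref{mult} and \eqref{Delta} give
\begin{align*}
\Big|-X_x+\sum_{y\in U}(F_xg_x\chi_x)(y)\Delta_y\Big|\le2q\sigma^\epsilon,\qquad x\in J .
\end{align*}
So $X_J$ is within $\ell^\infty$-distance $2q\sigma^\epsilon$ of $V$.

Let $j=|J|$. If $j>\lambda^2|U|+C_1$, then $V$ has codimension $r\ge(1-\lambda)j$. By choosing a minor of largest modulus in a basis of $V$, we find $r$ coordinates which, on $V$, are combinations of the others with coefficients of modulus at most $1$. Conditioning on the other coordinates of $X_J$, the probability that $X_J$ is this close to $V$ is at most
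\begin{align*}
\big(4qj\|f\|_\infty\sigma^\epsilon\big)^r\le\sigma^{\epsilon(1-\lambda)j/2}
\end{align*}
for small $\sigma$. For a given $j$, there are only $e^{O(j\ln\ell)}$ such triples $(i,J,U)$, because $|U|\le j/\lambda^2$ and $|Q_m|=O(\ell^{2d})$. Summing over $j>C_1$, with $C_1$ large, proves \eqref{expand}.

\emph{Step 3 (The error at the origin):} Since the true $X$ is admissible, minimality in \eqref{obj} and then \eqref{expand} give
\begin{align*}
\Sigma\triangleq\sum_{i=1}^m\lambda^iu_i\le\sum_{i=1}^m\lambda^ij_i\le\lambda\Sigma+\frac{C_1}{1-\lambda}+\lambda^m|Q_m| .
\end{align*}
The last term tends to zero. Hence $\Sigma\le C$, and in particular $u_1\le C$. Multiply $F_0$ by the multiplier of Lemma \ref{lem:kill} for the origin and the spurious sites of $Q_1$. The product equals $1$ at the origin, and vanishes at all other sites of $Q_1$ where $\Delta\ne0$. By \eqref{mult} and \eqref{Delta},
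\begin{align*}
|\Delta_0|\le C\sigma^{1-\epsilon}M_K .
\end{align*}
If $|X_0|\le\sigma^{-\epsilon}$, clipping does not increase the error, and it bounds the error by $2\sigma^{-\epsilon}$ on the exceptional events. The event $|X_0|>\sigma^{-\epsilon}$ contributes less than any power of $\sigma$. Therefore
\begin{align*}
\Ex|\hat X_0-X_0|^s\le C\sigma^{(1-\epsilon)s}\,\Ex\min(M_K,1/\sigma)^s+C|Q_m|\sigma^{(1-2\epsilon)\theta-\epsilon s}.
\end{align*}
The tail assumption gives $\Ex\min(M_K,1/\sigma)^s\le C\ell\,\sigma^{-\max(s-\theta,0)}$. Taking $\epsilon$ small proves a).

\emph{Step 4 (Part b):} Now the channel is matched. Let $X^\circ$ be a conditionally independent copy of $X$ given $Y$, with support $S^\circ$. Then $\Ex|X_0-X_0^\circ|^2=2\,\mmse(\beta)$. By part a), $\Ex|X_0-X_0^\circ|^s\le\sigma^{s-o(1)}$ for $2\le s<\theta$. Hence
\begin{align*}
\Pr\{x\in S\setminus S^\circ\}\le\Pr\{0<|X_x|\le\sqrt\sigma\}+\Pr\{|X_x-X_x^\circ|>\sqrt\sigma\}\le C\sqrt\sigma .
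\end{align*}
The event $\mathcal D=\{S\cap Q_1\ne S^\circ\cap Q_1\}$ thus has probability at most $\sigma^{1/2-o(1)}$. By H\"older's inequality with some $s\in(2,\theta)$, its contribution to $\Ex|X_0-X^\circ_0|^2$ is $o(\sigma^2)$.

Let $F$ be a least-norm certificate for $(0,S\cap Q_1)$, chosen as a function of $S\cap Q_1$. Put $u(y)=F(y)\psi(y)\prod_k\sinc(\eta y_k)$, so that $\|u\|_2\le C\|F\|_*\le CM_K$, and let $\check X=\sum_yu(y)\tilde Y_y$. By \eqref{equal},
\begin{align*}
\check X-X_0=\sum_yu(y)\tilde N_y+\sum_{|y|>L}u(y)X_y .
\end{align*}
The noise $\tilde N$ is independent of $S$, and its spectral density is at most $C\sigma^2$. Together with \eqref{tail}, this gives $\Ex|\check X-X_0|^2\le C\sigma^2\,\Ex M_K^2\le C\sigma^2$. Off $\mathcal D$, the two copies produce the same $\check X$. So the complement of $\mathcal D$ contributes at most $4\,\Ex|\check X-X_0|^2\le C\sigma^2$.
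\end{IEEEproof}

\subsection{Converse Bounds and Completion of the Proofs}
Propositions \ref{p:gen} and \ref{p:est}a, applied to a compact subset of $E$ of volume greater than $p$, prove the second assertion of Theorem \ref{th:1}. Propositions \ref{p:all} and \ref{p:est} prove Theorem \ref{th:3} and the upper bounds in Theorem \ref{th:2}. For the lower bounds, we reveal $S$ to the receiver and condition on it.

\emph{A two-point bound:} Let $c$ be a real unit vector in $\ell^2$, supported in a finite set $T\subset S$. Let $v_f$ be the total variation of $f$, and put
\begin{align*}
t=\big(v_f\sqrt{|T|}+\|h*c\|_2/\sigma\big)^{-1}.
\end{align*}
The pairs $(X,Y)$ and $(X+tc,Y)$ are the images of $(X,N)$ and $(X+tc,N-t\,h*c)$ under the same map. Their total variation distance is thus at most $\frac t2(v_f\|c\|_1+\|h*c\|_2/\sigma)\le\frac12$. For any estimator $\hat X$, the events $|\langle c,X-\hat X\rangle|<t/2$ and $|\langle c,X+tc-\hat X\rangle|<t/2$ are disjoint, so the first has probability at most $3/4$. Hence
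\begin{align}
\sum_{x\in T}\Ex\{(X_x-\hat X_x)^2\mid S\}\ge t^2/16 .
\label{lecam}
\end{align}

\emph{Lower bounds in Theorem \ref{th:2}:} Taking $c=\delta_0$ on the event $\{0\in S\}$ gives $\mmse(\beta)\ge\sigma^2/C$ for $\sigma\le1$. If $w(E)<1$, let $v$ attain the lattice width, and let the arc $A$ be the closure of $v\cdot E$. Apply Proposition \ref{p:one}b, with $\theta=2\kappa$, to the Bernoulli set $\{s:sv\in S\}$. For some $L=O(\ln\beta)$, with probability at least $\beta^{-\kappa-o(1)}$, we have $0\in S$, and by \eqref{dual} there is a sequence $b$ supported in $\{s:|s|\le L,\ sv\in S\}$ with
\begin{align*}
b(0)=1,\qquad\|b\|_A\le\sigma/\|H\|_\infty .
\end{align*}
Define $c(sv)=\re b(s)$, and $c=0$ elsewhere. Since $h$ is real, $\|h*c\|_2\le\|H\|_\infty\|b\|_A\le\sigma\|c\|_2$. By \eqref{lecam} and stationarity,
\begin{align*}
(2L+1)\,\mmse(\beta)\ge\beta^{-\kappa-o(1)}/(CL).
\end{align*}
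This completes the proof of Theorem \ref{th:2}.

\emph{The error floor:} Let $\gamma=(p-|E|)/2>0$, and fix $\sigma$. Szeg\H{o}'s theorem, in its multidimensional form \cite{Tyr}, states that the eigenvalue distribution of the Toeplitz matrix with symbol $|H|^2$ on $W_L$ converges weakly to the law of $|H|^2$ on $\bbT^d$. So at most $(|E|+o(1))|W_L|$ eigenvalues exceed $\sigma^2$. Let $T=S\cap W_L$. With probability tending to one as $L\to\infty$, there is therefore a subspace $V\subset\bbR^T$, of dimension $k\ge\gamma|W_L|$, on which $\|h*c\|_2\le\sigma\|c\|_2$.

Decompose $X_T$ orthogonally into $X_V$ and $X_\perp$, and reveal also $X_\perp$ and all the inputs outside $W_L$. With $\mathsf h$ denoting differential entropy,
\begin{align*}
\mathsf h(X_V\mid X_\perp,Y)=\mathsf h(X_T)-\mathsf h(X_\perp)-I(X_V;Y\mid X_\perp)\ge-C|W_L|,
\end{align*}
where $C$ does not depend on $\sigma$. Indeed, $\mathsf h(X_T)\ge-|T|\ln\|f\|_\infty$, the Gaussian bound gives $\mathsf h(X_\perp)\le C|T|$, and
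\begin{align*}
I(X_V;Y\mid X_\perp)\le\frac{\Ex\|h*(X_V-\Ex X_V)\|_2^2}{2\sigma^2}\le Ck .
\end{align*}
By the Gaussian bound again, the squared error in estimating $X_V$ has mean at least $\frac k{2\pi e}e^{-2C|W_L|/k}$. Dividing by $|W_L|$ and letting $L\to\infty$ gives $\mmse(\beta)\ge\frac\gamma{2\pi e}e^{-2C/\gamma}$ for every $\beta$. This completes the proof of Theorem \ref{th:1}.

\section{Conclusion}\label{sec:conc}
We determined the high-SNR phase diagram of an i.i.d.\ sparse signal observed through a fixed filter with a connected passband. The volume of the passband decides whether the MMSE vanishes, and its lattice width decides how fast. Unlike the case of Gaussian matrices, there can be an entire phase in which recovery is possible but the noise sensitivity is infinite.

Some questions remain. We have not treated the boundary $p=|E|$, nor decided whether the noise sensitivity is finite at $w(E)=w_c(p)$. For disconnected passbands, Theorem \ref{th:1} locates the recovery threshold, but the exponent is not determined. Theorem \ref{th:3} concerns a specific robust estimator, and does not evaluate the mismatched conditional mean studied in \cite{HM}. Finally, that estimator searches exhaustively over a window of size polylogarithmic in the SNR, and we do not know whether a convex program attains the threshold $w_c(p)$.

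\appendices

\section{Proofs of Lemmas \ref{lem:kill} and \ref{lem:poly}}\label{app:mult}
For Lemma \ref{lem:kill}, take $x=0$ and let $k=|Z|$. For each nonzero site of $Z$, choose a coordinate $j$ in which it has a nonzero value $a$. This gives at most $k$ distinct pairs $(j,a)$. Take the product, over these pairs, of
\begin{align*}
\frac{\sin(2\pi\xi(a-y_j))}{\sin(2\pi\xi a)},\qquad\xi=\min\Big(\frac\eta k,\frac1{4|a|}\Big).
\end{align*}
The product has the required values and spectrum. With $t=k/(4\eta)$, each factor has norm at most $1/(4\xi|a|)=\max(1,t/|a|)$. As the pairs are distinct, the product has norm at most $(\prod_{1\le a\le t}t/a)^{2d}\le e^{2dt}$.

Inequality \eqref{spread} is trivial if $|c|$ is maximal outside $Z$. Otherwise, let $g$ be the above multiplier for a maximum point $x\in Z$. Then $|c(x)|\le|\widehat{gc}(\omega_0)|+\sum_{y\notin Z}|g(y)c(y)|$, and \eqref{mult} applies.

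For Lemma \ref{lem:poly}, note that $\sinc(y/(2L))\ge1/2$ for $|y|\le L$. The sequences $\sinc(y/(2L))$ and $y\sinc(y/(2L))=\frac{2L}\pi\sin\frac{\pi y}{2L}$ have spectra in $[-\frac1{4L},\frac1{4L}]$, and norms at most $1$ and $L$, respectively. Each $y^\alpha\phi_D$ is a product of $D$ such factors in each coordinate.

\section{Proof of Lemma \ref{lem:spr}}\label{app:spr}
Let $\mathcal A$ be the event in question, assumed nonempty. Generate $T\sim\Pr_p(\cdot\mid\mathcal A)$ and $G\sim\Pr_{p'}(\cdot\mid\mathcal G)$ site by site, using a common uniform variable at each site. Let $a_i$ and $b_i$ be their conditional inclusion probabilities at site $i$, given the past. Then
\begin{align*}
k\le\Ex|T\setminus G|=\sum_i\Ex(a_i-b_i)^+ .
\end{align*}
By Pinsker's inequality for the binary divergence,
\begin{align*}
D(a\|p)+D(b\|p')\ge2(a-p)^2+2(b-p')^2\ge(a-b+p'-p)^2\ge4(p'-p)(a-b)^+ .
\end{align*}
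By the chain rule, $\sum_i\Ex D(a_i\|p)=-\ln\Pr_p(\mathcal A)$ and $\sum_i\Ex D(b_i\|p')=-\ln\Pr_{p'}(\mathcal G)$. The lemma follows by summing over $i$.

\section{Proof of Lemma \ref{lem:lines}}\label{app:lines}
Let $n=|B|$, $\epsilon=1/(10d)$, $Q=L^{1-\epsilon}$ and $D=\lceil(2d+1)Q\rceil$, with $L$ large.

We first show that polynomials of degree at most $D$ interpolate arbitrary data on $B$. Suppose that distinct $y,y'\in B$ are congruent modulo a prime $q\in[Q,2Q]$. Then $y'-y=qv$ with $|v|\le2L^\epsilon$. Given $y$, the site $y'$ thus lies on one of $O(L^{d\epsilon})$ lines, so it has $O(L^{2/3+d\epsilon})$ possible values. Since $Q^2>2L$, each pair is congruent modulo at most one such prime. By Chebyshev's bound, there are at least $Q/(C\ln L)$ primes in $[Q,2Q]$. For one of them, the number of ordered congruent pairs is therefore at most
\begin{align*}
CL^{2/3+(d+1)\epsilon}\ln L\le Q .
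\end{align*}
Fix this $q$, and let $B_0$ consist of the sites of $B$ that are alone in their residue class. Then $|B\setminus B_0|\le Q$.

For $x\in B$, the sites of $B_0\cup\{x\}$ are distinct modulo $q$. The monomials of degree less than $q$ in each variable span all functions on $\mathbb F_q^d$. Their evaluation matrix on $B_0\cup\{x\}$ thus has rank $|B_0\cup\{x\}|$ modulo $q$, and hence over the rationals. So some polynomial of degree at most $dq$ vanishes on $B_0\setminus\{x\}$ but not at $x$. At most $Q$ linear factors take care of the remaining sites. This proves the interpolation claim. Consequently, there is a nonsingular $n\times n$ integer matrix $V=(y^\alpha)$, whose columns are indexed by $y\in B$, and whose rows are indexed by monomials of degree at most $D$. In particular, $|\det V|\ge1$.

Let $j=\lceil L^{1-\epsilon/2}\rceil$ and $\delta=\|c\|_{\Box_\eta}$. If $n\le j$, apply \eqref{spread} with $Z=B$. Otherwise, let $Z$ consist of the $j$ sites of $B$ where $|c|$ is largest. For $z\in Z$, let $P_z$ be a product of $j-1$ forms $y_i-z'_i$, one for each $z'\in Z\setminus\{z\}$, chosen to be nonzero at $z$. Then $|P_z(z)|\ge1$ and $[P_z]\le(2L)^j$. Put $\phi=\phi_{D+j}$, and form a matrix $U$ from the $n\times n$ identity by replacing column $z$ by $P_z\phi c$, for each $z\in Z$. Its $Z\times Z$ block is diagonal, so
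\begin{align*}
\det U=\prod_{z\in Z}P_z(z)\phi(z)c(z).
\end{align*}
By Lemma \ref{lem:poly} and \eqref{mult}, the entries of $VU$ in the columns $z\in Z$ are bounded by $(2L)^{D+j}\delta$. Its other entries are bounded by $L^D$. Therefore
\begin{align*}
\Big(2^{-d(D+j)}\min_Z|c|\Big)^j\le|\det U|\le|\det VU|\le n!\,L^{Dn}\big((2L)^{D+j}\delta\big)^j .
\end{align*}
Both $D+j$ and $Dn/j$ are $O(L^{1-\epsilon/2})$, so $\min_Z|c|\le e^{o(L)}\delta$. By the choice of $Z$, the same bound holds for $|c|$ at every site outside $Z$. Since $|Z|=o(L)$, \eqref{spread} completes the proof.

\section{Proof of Lemma \ref{lem:strip}}\label{app:strip}
Adding an imaginary constant, we may assume that $\Omega$ takes values in the half-strip $\{\re z\ge0,\ |\im z|\le\pi/2\}$. Let $u(z)$ be the expected value of $\Phi(\re B_T)$, where $B$ is a planar Brownian motion started at $z$, and $T$ is its hitting time of the boundary. The function $\Phi$ is convex and Lipschitz, $\Phi(0)=0$, and $T$ has exponential tails. Hence $u$ is harmonic in the interior, and $u(z)\ge\Phi(\re z)$ by optional stopping and Jensen's inequality. A nonconstant $\Omega$ maps the open disc into the interior, so $u\circ\Omega$ is harmonic. Averaging over circles whose radii tend to one, we see that the mean of $\Phi(\re\Omega)$ is at most $u(\Omega(0))$. For a constant $\Omega$, this is immediate.

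Next, $u(x+iy)\le u(x)$. To see this, let $T_0$ be the time at which $\re B$ hits zero, and let $T_1$ be the time at which $|\im B|$ hits $\pi/2$. By convexity, $\Ex\Phi(\re B_{t\wedge T_0})$ is nondecreasing in $t$. The time $T_1$ is independent of $\re B$. It is stochastically largest when $y=0$, since a path started at $0$ must first reach $\pm y$.

Finally, $\sinh$ maps the half-strip conformally onto the right half-plane, and it sends $t\pm i\pi/2$ to $\pm i\cosh t$. The Poisson formula gives, for $0<x\le1$,
\begin{align*}
u(x)=\frac2\pi\int_0^\infty\Phi(t)\frac{\sinh x\,\sinh t}{\sinh^2x+\cosh^2t}\,dt=\frac{2\sinh x}\pi\int_0^\infty\frac{\Phi'(t)}{\cosh t}\,dt+O(x^3),
\end{align*}
where we expanded the denominator and integrated by parts. The first term equals $\theta[\Psi_p(\theta)-w]\sinh x=0$. Also $u(0)=0$, and the lemma follows.

\begin{thebibliography}{99}
\bibitem{MGS} N. Merhav, D. Guo, and S. Shamai, ``Statistical physics of signal estimation in Gaussian noise: Theory and examples of phase transitions,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
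\bibitem{Merhav} N. Merhav, ``Optimum estimation via gradients of partition functions and information measures: A statistical-mechanical perspective,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{HM} W. Huleihel and N. Merhav, ``Analysis of mismatched estimation errors using gradients of partition functions,'' arXiv:1306.0094.
\bibitem{HM2} W. Huleihel and N. Merhav, ``Asymptotic MMSE analysis under sparse representation modeling,'' arXiv:1312.3417.
\bibitem{RP} G. Reeves and H. D. Pfister, ``The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{TCVS} A. M. Tulino, G. Caire, S. Verd\'u, and S. Shamai, ``Support recovery with sparsely sampled free random matrices,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{DMM} D. L. Donoho, A. Maleki, and A. Montanari, ``The noise-sensitivity phase transition in compressed sensing,'' arXiv:1004.1218.
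\bibitem{WV} Y. Wu and S. Verd\'u, ``Optimal phase transitions in compressed sensing,'' arXiv:1111.6822.
\bibitem{CF} E. J. Cand\`es and C. Fernandez-Granda, ``Towards a mathematical theory of super-resolution,'' arXiv:1203.5871.
\bibitem{Donoho} D. L. Donoho, ``Superresolution via sparsity constraints,'' \emph{SIAM J. Math. Anal.}, vol. 23, 1992.
\bibitem{DN} L. Demanet and N. Nguyen, ``The recoverability limit for superresolution via sparsity,'' arXiv:1502.01385.
\bibitem{LL} W. Li and W. Liao, ``Stable super-resolution limit and smallest singular value of restricted Fourier matrices,'' arXiv:1709.03146.
\bibitem{BDGY} D. Batenkov, L. Demanet, G. Goldman, and Y. Yomdin, ``Conditioning of partial nonuniform Fourier matrices with clustered nodes,'' arXiv:1809.00658.
\bibitem{KN} S. Kunis and D. Nagel, ``On the smallest singular value of multivariate Vandermonde matrices with clustered nodes,'' arXiv:1907.07119.
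\bibitem{DB1} N. Diab and D. Batenkov, ``Spectral properties of infinitely smooth kernel matrices in the single cluster limit, with applications to multivariate super-resolution,'' arXiv:2407.10600.
\bibitem{DB2} N. Diab and D. Batenkov, ``Spectra of multivariate Vandermonde matrices and min-max error bounds for the high-dimensional super-resolution problem,'' arXiv:2610.24670.
\bibitem{WLJC} C. Wen, J. Lu, Q. Jiang, and C. K. Chui, ``Fisher information and the minimum mean-square error for locating closely spaced point sources,'' arXiv:2610.32018.
\bibitem{NCV} A. Nordio, C.-F. Chiasserini, and E. Viterbo, ``Bandlimited field reconstruction for wireless sensor networks,'' arXiv:0707.1954.
\bibitem{RD} {\O}. Ryan and M. Debbah, ``Asymptotic behaviour of random Vandermonde matrices with entries on the unit circle,'' arXiv:0802.3570.
\bibitem{TW} G. H. Tucci and P. A. Whiting, ``Asymptotic behavior of the maximum and minimum singular value of random Vandermonde matrices,'' arXiv:1202.3184.
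\bibitem{HZ} M. Haikin and R. Zamir, ``Analog coding of a source with erasures,'' arXiv:1602.03498.
\bibitem{Griffiths} R. B. Griffiths, ``Nonanalytic behavior above the critical point in a random Ising ferromagnet,'' \emph{Phys. Rev. Lett.}, vol. 23, 1969.
\bibitem{Landau} H. J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' \emph{Acta Math.}, vol. 117, 1967.
\bibitem{Marton} K. Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, 1986.
\bibitem{TZ} J.-P. Tillich and G. Z\'emor, ``Discrete isoperimetric inequalities and the probability of a decoding error,'' \emph{Combin. Probab. Comput.}, vol. 9, 2000.
\bibitem{BP} E. Bombieri and J. Pila, ``The number of integral points on arcs and ovals,'' \emph{Duke Math. J.}, vol. 59, 1989.
\bibitem{HV} H. A. Helfgott and A. Venkatesh, ``How small must ill-distributed sets be?'' in \emph{Analytic Number Theory: Essays in Honour of Klaus Roth}. Cambridge Univ. Press, 2009.
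\bibitem{Koosis} P. Koosis, \emph{Le\c{c}ons sur le th\'eor\`eme de Beurling et Malliavin}. Publications CRM, 1996.
\bibitem{Davis} B. Davis, ``On the weak type (1,1) inequality for conjugate functions,'' \emph{Proc. Amer. Math. Soc.}, vol. 44, 1974.
\bibitem{SU} R. Shah and J. Urschel, ``On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices,'' arXiv:2604.15135.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{Tyr} E. E. Tyrtyshnikov, ``A unifying approach to some old and new theorems on distribution and clustering,'' \emph{Linear Algebra Appl.}, vol. 232, 1996.
\end{thebibliography}
\end{document}
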